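\documentclass[11pt]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\SN}{\mathbb{S}^{N-1}}
\newcommand{\e}{\varepsilon}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{On positive solutions to a fractional Hardy--H\'enon equation:\\
Nonexistence for all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
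\maketitle

\begin{abstract}
We study $(-\Delta)^s u=|x|^\ell u^p$ in $\RN$, where $N\ge2$, $\ell>0$ and $p>1$.
For $1/2\le s\le1$, a positive solution is known to exist precisely when $p$ is at least
the Hardy--Sobolev exponent. We prove that for each $s<1/2$ and all sufficiently large $\ell$
there is no positive solution for any $p$. No symmetry, stability or decay is assumed.
For radial solutions, and for all solutions if $s\le1/(N+2)$, this total nonexistence occurs
if and only if $\ell\ge 2s(N-1)/(1-2s)$. In the same two classes, when $\ell$ is slightly below
this value, the exponents which admit a positive solution form a nonempty bounded set.
\end{abstract}

\noindent\textbf{Mathematics Subject Classification 2020}: 35R11, 35B53, 35B09, 35B33.

\section{Introduction}\label{sec:1}

The subject of this paper is the existence of positive entire solutions of
\begin{equation}\label{eq:main}
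(-\Delta)^s u=|x|^\ell u^p\qquad\text{in }\RN .
\end{equation}
Unless stated otherwise, the parameters satisfy
\begin{equation}\label{eq:par}
N\ge2,\qquad 0<s<1,\qquad \ell>0,\qquad p>1 .
\end{equation}
The operator $(-\Delta)^s$ is the Fourier multiplier with symbol $|\xi|^{2s}$, and the
Hardy--Sobolev exponent is
\[
p_S(N,\ell):=\frac{N+2s+2\ell}{N-2s}.
\]
Solutions are understood as in Definition \ref{def:sol}.

\subsection{The case $s=1$}

For $-\Delta u=|x|^\ell u^p$ with $N\ge3$, existence is decided by $p_S(N,\ell)$ alone.
There is no positive solution if $p<p_S(N,\ell)$. For $\ell=0$ this is the theorem of Gidas and
Spruck \cite{GS}. For $\ell>0$ it was conjectured by Phan and Souplet \cite{PS} and proved in
\cite{GW,DQ}. If $p\ge p_S(N,\ell)$, then the radial initial value problem produces a positive
entire solution; see \cite{Wa}. Liouville theorems for supercritical exponents therefore
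require an additional hypothesis, such as stability \cite{Fa,DDG}.

\subsection{The case $0<s<1$}\label{sec:known}

When $s<1/2$, put
\[
\ell_*:=\frac{2s(N-1)}{1-2s},\qquad p_*:=\frac{1+2s}{1-2s}=p_S(N,\ell_*).
\]
The following facts are known under \eqref{eq:par}. They concern solutions which are continuous
in $\RN$, classical away from the origin and integrable against $(1+|x|)^{-N-2s}$.
\begin{enumerate}
\item[(K1)] If $p<p_S(N,\ell)$, then \eqref{eq:main} has no positive solution
(Barrios and Quaas \cite{BQ}, Dai and Qin \cite{DQ}; see also \cite[Theorem 1.2]{LLZ}).
\item[(K2)] If $p\ge p_S(N,\ell)$, and either $s\ge1/2$ or $p<p_*$, then \eqref{eq:main} has a
positive radial solution (\cite[Theorem 1.3]{BQ} for $p=p_S(N,\ell)$; Li, Lu and Zhang
\cite[Theorems 1.3 and 1.4 (i)]{LLZ} in general).\footnote{The paper \cite{LLZ} treats systems.
For equal weights and exponents the two components coincide, since by Kato's inequality $|u-v|$
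is an $s$-subharmonic minorant of the Riesz potential $u+v$.}
\item[(K3)] If $s<1/2$, $\ell\ge\ell_*$ and $p=p_S(N,\ell)$, then \eqref{eq:main} has no positive
solution \cite[Theorem 1.4 (ii)]{LLZ}.
\end{enumerate}

A different construction is due to Hasegawa, Ikoma and Kawakami \cite{HIK2}. Let
\[
\lambda(\alpha):=2^{2s}
\frac{\Gamma(\frac{N+2s+2\alpha}{4})\,\Gamma(\frac{N+2s-2\alpha}{4})}
{\Gamma(\frac{N-2s-2\alpha}{4})\,\Gamma(\frac{N-2s+2\alpha}{4})}.
\]
They call $p$ \emph{JL-subcritical} (subcritical in the sense of Joseph and Lundgren) if
$p\le p_S(N,\ell)$ or $p\lambda(\frac{N-2s}{2}-\frac{2s+\ell}{p-1})>\lambda(0)$.
They treat stable solutions for such $p$ in \cite{HIK1}, and for the other exponents they prove:
\begin{enumerate}
\item[(K4)] If $p$ is not JL-subcritical, then \eqref{eq:main} has a bounded positive radial
stable solution \cite[Theorem 1.1]{HIK2}.
\end{enumerate}
They also found that small $s$ and positive $\ell$ behave unlike the local case. The range of $p$
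in (K4) can be a nonempty bounded set, and it disappears when $\ell$ is large
\cite[Theorem 1.3]{HIK2}.

For $s<1/2$, these results leave two questions open:
\begin{itemize}
\item does every $p>p_S(N,\ell)$ admit a positive solution, possibly unstable or nonradial?
\item if some exponent admits a positive solution, do all larger exponents admit one?
\end{itemize}
We show that the answer to both questions is no.

\subsection{Results}

Together with \eqref{eq:main} we consider
\begin{equation}\label{eq:f}
(-\Delta)^s u=|x|^\ell f(u)\quad\text{in }\RN,\qquad
f\in C^1([0,\infty)),\quad f\ge0,\quad f'\ge0 .
\end{equation}

\begin{definition}\label{def:sol}
A \emph{solution} of \eqref{eq:f} is a nonnegative function
$u\in L^\infty_{\rm loc}(\RN)\cap L^1(\RN,(1+|x|)^{-N-2s}dx)$ such that
\[
\int_{\RN}u\,(-\Delta)^s\varphi\,dx=\int_{\RN}|x|^\ell f(u)\varphi\,dx
\qquad\text{for all }\varphi\in C_c^\infty(\RN).
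\]
Solutions of \eqref{eq:main} are defined by taking $f(u)=u^p$.
\end{definition}

\begin{remark}
By Lemma \ref{lem:rep}, a nontrivial solution of \eqref{eq:main} is positive and belongs to the
class in (K1)--(K3). Local boundedness cannot be omitted in the theorems below. Indeed, for
$p>p_S(N,\ell)$, a multiple of $|x|^{-(2s+\ell)/(p-1)}$ is a weak solution in $H^s_{\rm loc}(\RN)$
\cite[Proposition 2.1]{HIK2}.
\end{remark}

Our main result is a Liouville theorem with no restriction on the exponent.

\begin{theorem}\label{thm:1}
Let $N\ge2$ and $0<s<1/2$. There exists $\ell^*=\ell^*(N,s)>0$ such that the following hold for
every $\ell\ge\ell^*$:
\begin{enumerate}
\item[\rm(i)] for every $p>1$, \eqref{eq:main} has no positive solution;
\item[\rm(ii)] for every $f$ as in \eqref{eq:f}, each bounded solution of \eqref{eq:f} is constant.
\end{enumerate}
\end{theorem}

By (K2), assertion (i) is false for every $s\ge1/2$ and every $\ell>0$.
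Next we determine the exact threshold for $\ell$ in the following two situations:
\begin{enumerate}
\item[(R)] $0<s<1/2$, and only radial solutions are considered;
\item[(S)] $0<s\le1/(N+2)$, and all solutions are considered.
\end{enumerate}

\begin{theorem}\label{thm:2}
Let $N\ge2$ and assume {\rm(R)} or {\rm(S)}. Then assertions {\rm(i)} and {\rm(ii)} of
Theorem {\rm\ref{thm:1}} hold for every $\ell\ge\ell_*$.
\end{theorem}

Just below this threshold, solutions exist for some exponents but not for large ones.

\begin{theorem}\label{thm:3}
Let $N\ge2$ and assume {\rm(R)} or {\rm(S)}. For each $\bar p>p_*$ there exists
$\bar\ell=\bar\ell(N,s,\bar p)\in(0,\ell_*)$ such that \eqref{eq:main} has no positive solution
whenever $\ell\ge\bar\ell$ and $p\ge\bar p$.
\end{theorem}

\begin{corollary}\label{cor:1}
Let $N\ge2$ and assume {\rm(R)} or {\rm(S)}. Denote by $\cP(\ell)$ the set of $p>1$ for which
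\eqref{eq:main} has a positive solution.
\begin{enumerate}
\item[\rm(i)] For $\ell>0$, $\cP(\ell)\neq\emptyset$ if and only if $\ell<\ell_*$.
\item[\rm(ii)] As $\ell\nearrow\ell_*$, both $\inf\cP(\ell)$ and $\sup\cP(\ell)$ tend to $p_*$.
\item[\rm(iii)] If $\ell\ge\ell_*$, then every $p>1$ is JL-subcritical.
\end{enumerate}
\end{corollary}

For example, the equation $(-\Delta)^{1/4}u=|x|^\ell u^p$ in $\R^2$ with $\ell>0$ has a positive
solution for some $p>1$ if and only if $\ell<1$.

\subsection{Comments}

The closest earlier result is (K3). It concerns the single exponent $p=p_S(N,\ell)$, at which the
equation is invariant under the Kelvin transform. The number $\ell_*$ already appears in the
existence theorem of \cite{BQ}. To our knowledge, Theorems \ref{thm:1}--\ref{thm:3} are the first
nonexistence results for \eqref{eq:main} with $p>p_S(N,\ell)$ which assume nothing about the
stability, Morse index, energy or decay of the solution. They also show that the two phenomena
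found in \cite{HIK2} for the stable range occur for existence itself: the admissible exponents can
form a bounded set, and this set disappears for large $\ell$.

The proofs start from the Pohozaev identity for the Riesz potential associated with a vector field.
Identities for general vector fields go back to Pucci and Serrin \cite{PuS}; see \cite{DFW} for
the fractional Laplacian. The kernel form used here appears, with cut-off dilation fields, in
\cite{OA,LLZ}. We apply it to the singular field $|x|^{-\gamma}x$, in the spirit of Carleman
estimates. If $\gamma\le N+\ell$, the nonlinear side of the identity is nonpositive, up to cut-off
errors. The other side is a quadratic form in $|x|^\ell u^p$, and the main task is to show that
this form is nonnegative on nonnegative functions.

For radial functions the reason is simple. Since $s<1$, the potential of a spherical shell
increases with the radius inside the shell, and the weight $|x|^{-\gamma}$ favors this positive
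contribution. The potential behaves like $|r-r'|^{2s-1}$ near a shell of radius $r'$, which leads
to the condition $(1-2s)\gamma\ge N-2s$. For $\gamma=N+\ell$ this reads $\ell\ge\ell_*$.

Without symmetry, mass on the opposite side of the origin contributes with the wrong sign.
To compensate, we add to the multiplier a term built from Poisson integrals on spheres. It has a
good sign because $f$ is nondecreasing. After a logarithmic average over scales, the resulting
kernel is nonnegative except very near the diagonal. The remaining part is controlled by a covering
argument, and this is where $s<1/2$ is essential.

Our method does not give an explicit $\ell^*$, and we have not settled the following problems:
\begin{enumerate}
\item[(i)] Can one take $\ell^*=\ell_*$ in Theorem \ref{thm:1} when $1/(N+2)<s<1/2$?
\item[(ii)] Is $\cP(\ell)$ always an interval, and for which $\ell<\ell_*$ is it bounded?
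\end{enumerate}

Section \ref{sec:2} contains the Pohozaev inequality. Theorem \ref{thm:1} is proved in
Section \ref{sec:3}, and the remaining results in Section \ref{sec:4}. The two appendices
supply the integral representation of solutions and an inequality for the gamma function.

\section{A Pohozaev inequality with a singular weight}\label{sec:2}

From now on, $N\ge2$, $0<s<1/2$ and $\ell>0$.

\subsection{Preliminaries}

We write
\[
\nu:=\frac{N-2s}{2},\qquad G(x,y):=|x-y|^{-2\nu},\qquad Ih(x):=\int_{\RN}G(x,y)h(y)\,dy,
\]
so that $(-\Delta)^{-s}=c_{N,s}I$ for a constant $c_{N,s}>0$. The next lemma is standard, and its
proof is recalled in Appendix \ref{app:A}.

\begin{lemma}\label{lem:rep}
Let $u$ be a solution of \eqref{eq:f}. Then $u\in C^1(\RN\setminus\{0\})$,
$u\in C^\alpha_{\rm loc}(\RN)$ for all $\alpha\in(0,2s)$, and
$u=a+c_{N,s}I(|x|^\ell f(u))$ for a constant $a\ge0$ with $f(a)=0$.
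If $f(u)=u^p$ and $u\not\equiv0$, then $a=0$, $u>0$ and $u\in C^\infty(\RN\setminus\{0\})$.
\end{lemma}

Replacing $u$ by $u-a$ and $f$ by $c_{N,s}f(a+\cdot)$, we always assume that
\begin{equation}\label{eq:int}
u=Ig,\qquad g:=|x|^\ell f(u).
\end{equation}
In each theorem the goal is to prove $g\equiv0$. We set
\[
F(\tau):=\int_0^\tau f(\sigma)\,d\sigma,\qquad F_0:=F(u(0)),\qquad
g_R:=g\mathbf 1_{B_R},\qquad d\pi:=g(x)g(y)\,dx\,dy .
\]
The only information at infinity that we shall use is
\begin{equation}\label{eq:mass}
\int_{\RN}|y|^{-2\nu}g\,dy=u(0),\qquad\text{and hence}\qquad \int_{B_R}g\,dy\le u(0)R^{2\nu}.
\end{equation}

For $|x|<|y|$ define
\[
D(x,y):=\nu\,\frac{|y|^2-|x|^2}{|x-y|^2}\,G(x,y)\ge0 .
\]
Direct differentiation gives
\begin{equation}\label{eq:D}
x\cdot\nabla_xG=D-\nu G,\qquad y\cdot\nabla_yG=-D-\nu G .
\end{equation}
Fix $\gamma>N$. For a locally Lipschitz function $\phi$ on $(0,\infty)$ put
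\[
k_\phi(x,y):=\phi(|x|)(D-\nu G)-\phi(|y|)(D+\nu G),
\]
and write $k$ for $k_\phi$ when $\phi(r)=r^{-\gamma}$. If $|\phi|+r|\phi'|\le C_*r^{-\gamma}$, then
\begin{equation}\label{eq:kbound}
|k_\phi(x,y)|\le C|x|^{1-\gamma}|y|^{-1}G(x,y)\qquad\text{for }0<|x|<|y|,
\end{equation}
with $C=C(N,s,\gamma,C_*)$. For $|y|\le2|x|$ this follows from $(|y|-|x|)D\le\nu(|x|+|y|)G$.
For $|y|>2|x|$ it follows from $|x\cdot\nabla_xG|\le C|x||y|^{-1}G$ and $D\le CG$.

Next we introduce the angular correction. Let $0<\eta\le1$. If $v$ is continuous on
$\partial B_{|x|}$, let $P_\eta v(x)$ be the value at $(1-\eta)x$ of the harmonic function in
$B_{|x|}$ with boundary values $v$. On each sphere centered at the origin, $P_\eta$ is an integral
operator whose kernel is positive, has integral one and depends only on the angle between the two
points. For $|x|\ne|y|$ set
\[
J_\eta(x,y):=\frac{P_\eta[G(\cdot,y)](x)-G(x,y)}{\eta},\qquad J:=\int J_\eta\,dm(\eta),
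\]
where $m$ is a finite nonnegative measure on $[1/\gamma,1]$, possibly $m=0$.
The kernel $G(r\omega,r'\omega')$ depends on $\omega,\omega'\in\SN$ only through
$\omega\cdot\omega'$ and is symmetric in $r,r'$. The same is then true of $J$, so $J(x,y)=J(y,x)$.
Moreover,
\begin{equation}\label{eq:Jbound}
J\ge-CG,\qquad\text{and}\qquad |J(x,y)|\le C|x||y|^{-1}G(x,y)\quad\text{if }|y|\ge2|x|,
\end{equation}
and the spherical means of $|J(\cdot,y)|$ are at most $C$ times those of $G(\cdot,y)$.

We call a measurable function $h$ \emph{admissible} if it has bounded support and
$|h(x)|\le C|x|^{\gamma-N-s}$. For such $h$, since $\gamma>N$, there is $R>0$ with
\begin{equation}\label{eq:abs}
\iint_{|x|<|y|}|x|^{1-\gamma}|y|^{-1}G\,|h(x)h(y)|\,dx\,dy
\le C\int_{B_R}|y|^{\gamma-2N}dy<\infty .
\end{equation}
By the bounds above, the following integral converges absolutely:
\[
Q_m(h):=\iint_{|x|<|y|}\Big[k+\big(|x|^{-\gamma}+|y|^{-\gamma}\big)J\Big]h(x)h(y)\,dx\,dy .
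\]

We shall also use the cylinder $\Sigma:=\R\times\SN$. Write $x=e^t\omega$, $y=e^{t'}\omega'$,
$q=|x|/|y|$ and
\[
\tilde h(t,\omega):=|x|^{N-\nu-\gamma/2}h(x),\qquad d\mu:=\tilde h\,dt\,d\omega .
\]
If $h$ is admissible, then $|\tilde h|\le Ce^{(\gamma-N)t/2}$ and $\tilde h=0$ for large $t$, so
$\tilde h\in L^1(\Sigma)\cap L^2(\Sigma)$. For a kernel $K$ which is homogeneous of degree
$-2\nu-\gamma$,
\begin{equation}\label{eq:cyl}
\iint_{|x|<|y|}K(x,y)h(x)h(y)\,dx\,dy
=\iint_{t<t'}q^{\nu+\gamma/2}K(q\omega,\omega')\,d\mu(t,\omega)\,d\mu(t',\omega').
\end{equation}

\subsection{The main inequality}

Let $N<\gamma\le N+\ell+s$. Then $g_R$ is admissible. Put
$\phi_R(r):=(r^{-\gamma}-R^{-\gamma})_+$ and
\begin{gather*}
E(R):=\iint_{B_R\times B_R}G\,d\pi,\qquad Z(R):=\iint_{|x|<R<|y|}G\,d\pi,\\
T(R):=(N+\ell-\gamma)\int_{B_R}|x|^\ell\phi_R(|x|)\big(F(u)-F_0\big)\,dx
+\gamma R^{-\gamma}F_0\int_{B_R}|x|^\ell dx .
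\end{gather*}
These quantities are finite. Indeed, $E+Z=\int_{B_R}ug\,dx$, and by Lemma \ref{lem:rep},
$|F(u)-F_0|\le C|x|^\alpha$ near the origin for some $\alpha>s$.
When $\gamma<N+\ell$, the terms containing $F_0$ cancel. Thus
\begin{equation}\label{eq:T}
T(R)=\begin{cases}
\displaystyle(N+\ell-\gamma)\int_{B_R}|x|^\ell\phi_R(|x|)F(u)\,dx&\text{if }\gamma<N+\ell,\\[2mm]
|\SN|F_0&\text{if }\gamma=N+\ell .
\end{cases}
\end{equation}
By \eqref{eq:mass} and $\gamma>2\nu$, we also have, as $R\to\infty$,
\begin{equation}\label{eq:far}
\iint_{|x|<R<|y|}|x|^{1-\gamma}|y|^{-1-2\nu}d\pi
\le\frac{u(0)}{R}\int_{B_R}|x|^{1-\gamma}g\,dx\le C\big(R^{-1}+R^{2\nu-\gamma}\big)\to0 .
\end{equation}

\begin{proposition}\label{prop:poh}
Let $u$ satisfy \eqref{eq:int} and let $N<\gamma\le N+\ell+s$. Suppose that
\begin{equation}\label{eq:growth}
\gamma F(u)\le(\kappa u+M)f(u)\quad\text{in }\RN
\end{equation}
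for some $\kappa\in[0,\nu)$ and $M\ge0$. Then, for every $m$ as above and every $C_0\ge0$,
\[
\liminf_{R\to\infty}\Big\{Q_m(g_R)+T(R)+C_0R^{-\gamma}Z(R)\Big\}\le0 .
\]
\end{proposition}

\begin{remark}\label{rem:growth}
For \eqref{eq:main}, condition \eqref{eq:growth} holds if $\gamma<\nu(p+1)$. It also holds for
every bounded solution of \eqref{eq:f}, with $\kappa=0$, because $F(u)\le uf(u)$.
\end{remark}

\begin{proof}[Proof of Proposition {\rm\ref{prop:poh}}]
In this proof, constants may depend on $u$.

\emph{Step 1.} Let $\phi$ be Lipschitz with compact support in $(0,\infty)$. We claim that
\begin{equation}\label{eq:sym}
\int_{\RN}\phi(|x|)\,g\,x\cdot\nabla u\,dx=\iint_{|x|<|y|}k_\phi\,d\pi .
\end{equation}
Put $X(x)=\phi(|x|)x$, $G_\e=(|x-y|^2+\e^2)^{-\nu}$ and $u_\e=\int G_\e\,g(y)\,dy$.
Since $\nabla_yG_\e=-\nabla_xG_\e$,
\[
\int_{\RN}g\,X\cdot\nabla u_\e\,dx=\iint_{|x|<|y|}\big(X(x)-X(y)\big)\cdot\nabla_xG_\e\,d\pi .
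\]
The last integrand is bounded by $CG$ and vanishes for large $|x|$. Since $g$ is $C^1$ away from
the origin and satisfies \eqref{eq:mass}, $\nabla u_\e\to\nabla u$ uniformly on the support of $X$.
Letting $\e\to0$ and using \eqref{eq:D}, we get \eqref{eq:sym}.

Now take $\phi(r)=\chi(r/\e)\phi_R(r)$, where $\chi$ is smooth, $\chi=0$ on $[0,1]$ and $\chi=1$
on $[2,\infty)$. The left-hand side of \eqref{eq:sym} equals
$-\int(F(u)-F_0)\operatorname{div}(|x|^\ell\phi\,x)\,dx$. The term containing $\chi'$ is
$O(\e^{N+\ell-\gamma+\alpha})=o(1)$, and
\[
\operatorname{div}\big(|x|^\ell\phi_R\,x\big)=|x|^\ell\big[(N+\ell-\gamma)\phi_R-\gamma R^{-\gamma}\big]
\qquad\text{in }B_R\setminus\{0\}.
\]
On the right-hand side we may let $\e\to0$ by \eqref{eq:kbound}, \eqref{eq:abs} and
\eqref{eq:mass}. Since $k_{\phi_R}=k+2\nu R^{-\gamma}G$ for $|x|<|y|<R$, the result is
\begin{equation}\label{eq:id}
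Q_0(g_R)+\nu R^{-\gamma}E(R)+\iint_{|x|<R<|y|}\phi_R(|x|)(D-\nu G)\,d\pi
=-T(R)+\gamma R^{-\gamma}\int_{B_R}|x|^\ell F(u)\,dx .
\end{equation}

\emph{Step 2.} Let $P_\eta(x,x')$ be the kernel of $P_\eta$ on $\partial B_r$. As $f$ is
nondecreasing,
\[
\int_{\partial B_r}f(u)(P_\eta u-u)\,dS
=-\frac12\iint P_\eta(x,x')\big(f(u(x))-f(u(x'))\big)\big(u(x)-u(x')\big)\,dS\,dS'\le0 .
\]
We multiply by $r^{\ell-\gamma}\eta^{-1}$ and integrate with respect to $dr\,dm(\eta)$ over
$0<r<R$. By the symmetry of $J$,
\begin{equation}\label{eq:jump}
Q_m(g_R)-Q_0(g_R)+\iint_{|x|<R<|y|}|x|^{-\gamma}J\,d\pi\le0 .
\end{equation}
For $|x|<R<|y|$ we have
\[
\phi_R(|x|)(D-\nu G)+|x|^{-\gamma}J\ge-CR^{-\gamma}G-C|x|^{1-\gamma}|y|^{-1-2\nu}.
\]
If $|x|\ge R/2$, this follows from $D\ge0$ and $J\ge-CG$. If $|x|<R/2$, it follows from
\eqref{eq:D} and the second bound in \eqref{eq:Jbound}. Also, by \eqref{eq:growth} and
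\eqref{eq:mass},
\[
\gamma\int_{B_R}|x|^\ell F(u)\,dx\le\kappa\big(E(R)+Z(R)\big)+Mu(0)R^{2\nu}.
\]
Adding \eqref{eq:id} and \eqref{eq:jump} and using \eqref{eq:far}, we obtain, as $R\to\infty$,
\begin{equation}\label{eq:ineq}
Q_m(g_R)+T(R)+(\nu-\kappa)R^{-\gamma}E(R)\le CR^{-\gamma}Z(R)+o(1).
\end{equation}

\emph{Step 3.} Suppose that the conclusion is false. By \eqref{eq:ineq}, there are $c_0,C_1>0$ with
\begin{equation}\label{eq:EZ}
c_0R^\gamma+(\nu-\kappa)E(R)\le C_1Z(R)\qquad\text{for all large }R .
\end{equation}
For large $R_0$ let $W(r):=\min\{1,(2-r/R_0)_+\}^N$. Then $w:=-W'$ is a probability density on
$(R_0,2R_0)$, and
\[
\int Ew\,dR=2\iint_{|x|<|y|}W(|y|)G\,d\pi,\qquad
\int Zw\,dR=\iint_{|x|<|y|}\big(W(|x|)-W(|y|)\big)G\,d\pi .
\]
The function $W^{1/N}$ takes values in $[0,1]$ and has Lipschitz constant $1/R_0$. Hence, for every
$\e>0$,
\[
W(|x|)-W(|y|)\le\e W(|y|)+C_\e\mathbf 1_{\{|x|<2R_0\}}\min\{1,|x-y|/R_0\}^N .
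\]
For $|x|<2R_0$, since $N>2\nu$,
\[
\min\{1,|x-y|/R_0\}^NG\le\max\{R_0,|x-y|\}^{-2\nu}\le C|y|^{-2\nu}.
\]
Together with \eqref{eq:mass}, this gives
$\int Zw\,dR\le\frac\e2\int Ew\,dR+C_\e R_0^{2\nu}$.
We choose $\e=2(\nu-\kappa)/C_1$ and integrate \eqref{eq:EZ} against $w$. The terms containing $E$
are finite and cancel, so $c_0R_0^\gamma\le CR_0^{2\nu}$. This is impossible for large $R_0$.
\end{proof}

\section{Positivity for large weights and proof of Theorem \ref{thm:1}}\label{sec:3}

The purpose of this section is the following result.

\begin{proposition}\label{prop:large}
There exists $\gamma_1=\gamma_1(N,s)>N$ with the following property. If $\gamma\ge\gamma_1$ and
\[
dm(\eta)=\frac{1}{\log\gamma}\,\frac{d\eta}{\eta}\qquad\text{on }[1/\gamma,1],
\]
then $Q_m(h)\ge0$ for every nonnegative admissible $h$.
\end{proposition}

In this section, $c$ and $C$ denote positive constants which depend only on $N$ and $s$.
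In particular, they do not depend on $\gamma$.

\subsection{Pointwise estimates of the kernel}

The kernel of $Q_m$ is $K:=\int K_\eta\,dm(\eta)$, where
$K_\eta:=k+(|x|^{-\gamma}+|y|^{-\gamma})J_\eta$. It is homogeneous of degree $-2\nu-\gamma$.
We therefore assume
\[
|y|=1,\qquad |x|=q\in(0,1),\qquad \rho:=|x-y|\in(0,2),
\]
so that $G=\rho^{-2\nu}$. Since $\gamma\ge2$, Bernoulli's inequality gives
\begin{equation}\label{eq:bern}
q^{-\gamma}-1\ge\frac\gamma2\,(q^{-2}-1).
\end{equation}

\begin{lemma}\label{lem:point}
For $1/\gamma\le\eta\le1$,
\begin{align}
K_\eta&\ge(q^{-\gamma}-1)D-Cq^{-\gamma}\frac G\eta,\label{eq:Ka}\\
K_\eta&\ge q^{2-\gamma}\,\frac G\rho\Big(c\,\mathbf 1_{\{\eta\le\rho/4\}}-C\frac\eta\rho\Big).\label{eq:Kb}
\end{align}
Consequently, there exists $A=A(N,s)\ge4$ such that $K\ge0$ whenever $\rho\ge A/\gamma$.
\end{lemma}

\begin{proof}
By \eqref{eq:D},
\begin{equation}\label{eq:Kform}
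K_\eta=(q^{-\gamma}-1)D+(q^{-\gamma}+1)(J_\eta-\nu G)
=(q^{-\gamma}+1)\big(x\cdot\nabla_xG+J_\eta\big)-2D .
\end{equation}
The first expression and $J_\eta\ge-G/\eta$ give \eqref{eq:Ka}.

To prove \eqref{eq:Kb}, let $v:=G(\cdot,y)$ and let $\Pi$ solve
\[
-\Delta\Pi=\Delta v=4\nu(1-s)|\cdot-y|^{-2\nu-2}\quad\text{in }B_q,\qquad
\Pi=0\quad\text{on }\partial B_q .
\]
Then $\Pi\ge0$, and $v+\Pi$ is the harmonic function in $B_q$ with boundary values $v$. Hence
\begin{equation}\label{eq:split}
x\cdot\nabla_xG+J_\eta
=\frac{v((1-\eta)x)-v(x)+\eta x\cdot\nabla v(x)}{\eta}+\frac{\Pi((1-\eta)x)}{\eta}.
\end{equation}
If $z$ lies on the segment $[0,x]$, then $|x-z|\le1-|z|\le|z-y|$, and so $|z-y|\ge\rho/2$.
By Taylor's formula, the first term on the right of \eqref{eq:split} is at least
$-C\eta q^2G/\rho^2$.

Suppose $\eta\le\rho/4$. The ball $B'$ with center $x_0=(1-\rho/4)x$ and radius $r_0=q\rho/4$ is
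contained in $B_q$. For $z\in B'$ we have $|z-y|\le3\rho/2$, so $-\Delta\Pi\ge cG/\rho^2$ in $B'$.
The maximum principle yields $\Pi(z)\ge cG\rho^{-2}(r_0^2-|z-x_0|^2)$ in $B'$.
At $z=(1-\eta)x$ we have $r_0^2-|z-x_0|^2=\eta q(2r_0-\eta q)\ge\eta q^2\rho/4$.
Thus the second term in \eqref{eq:split} is at least $cq^2G/\rho$.

Finally, \eqref{eq:bern} gives $1-q^2\le2q^{2-\gamma}/\gamma\le2\eta q^{2-\gamma}$, so
$D\le2\nu\eta q^{2-\gamma}G/\rho^2$. Inserting these three estimates in the second expression of
\eqref{eq:Kform}, we get \eqref{eq:Kb}.

Next we note that $K_\eta\ge-Cq^{2-\gamma}G/\eta$ in all cases. If $\rho\ge1/2$, this follows from
\eqref{eq:Kb}. If $\rho<1/2$, then $q>1/2$ and it follows from \eqref{eq:Ka}.
Let $\rho\ge4/\gamma$. Using this bound for $\eta>\rho/4$ and \eqref{eq:Kb} for $\eta\le\rho/4$,
we find
\[
K\log\gamma=\int_{1/\gamma}^1K_\eta\frac{d\eta}{\eta}
\ge q^{2-\gamma}\,\frac G\rho\Big(c\log\frac{\gamma\rho}{4}-C\Big).
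\]
The right-hand side is nonnegative when $\gamma\rho$ is large enough.
\end{proof}

\subsection{Interactions near the diagonal}

On $\Sigma\times\Sigma$ we use the distance $d:=\max\{|t-t'|,|\omega-\omega'|\}$.
The next lemma says that the short-range energy cannot come mainly from pairs of points which lie
almost on the same sphere.

\begin{lemma}\label{lem:cone}
There exists $\theta=\theta(N,s)>0$ with the following property. Let $0<\delta\le1$, and let $\mu$
be a measure on $\Sigma$ with a nonnegative density in $L^2(\Sigma)$. Then
$\cI:=\iint_{d\le\delta}d^{-2\nu}\,d\mu\,d\mu$ is finite and
\[
\iint_{d\le\delta}\frac{|t-t'|^2}{d^2}\,d^{-2\nu}\,d\mu\,d\mu\ge\theta\,\cI .
\]
\end{lemma}

\begin{proof}
Since $2\nu<N=\dim\Sigma$, Schur's test gives $\cI<\infty$. For $0<a\le b\le1$ set
\[
\cM(a,b):=(\mu\otimes\mu)\{|t-t'|\le a,\ |\omega-\omega'|\le b\}.
\]
Partition $\R$ into intervals of length $a$, and $\SN$ into the Voronoi cells of a maximal
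$a/2$-separated set. The products $U$ of these sets partition $\Sigma$ and have diameter at most
$a$, so $\sum_U\mu(U)^2\le\cM(a,a)$. For each $U$ there are at most $C(b/a)^{N-1}$ sets $U'$ such
that $U\times U'$ meets the set defining $\cM(a,b)$. Since $2\mu(U)\mu(U')\le\mu(U)^2+\mu(U')^2$,
\begin{equation}\label{eq:cover}
\cM(a,b)\le C(b/a)^{N-1}\cM(a,a).
\end{equation}

Put $b_n:=2^{-n}\delta$. Summing a geometric series under the integral sign, we see that
$\sum_{n\ge0}b_n^{-2\nu}\cM(b_n,b_n)\le C\cI$. Let $\e=2^{-j}$ with $j\in\mathbb N$.
By \eqref{eq:cover} and $2\nu+1-N=1-2s$,
\begin{align*}
\iint_{d\le\delta,\ |t-t'|\le\e d}d^{-2\nu}\,d\mu\,d\mu
&\le\sum_{n\ge0}b_{n+1}^{-2\nu}\,\cM(b_{n+j},b_n)\\
&\le C\e^{1-2s}\sum_{n\ge0}b_{n+j}^{-2\nu}\,\cM(b_{n+j},b_{n+j})\le C\e^{1-2s}\cI .
\end{align*}
Since $s<1/2$, we can fix $j=j(N,s)$ so that the last quantity is at most $\cI/2$.
The lemma follows with $\theta=\e^2/2$.
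\end{proof}

\begin{proof}[Proof of Proposition {\rm\ref{prop:large}}]
Let $\gamma\ge2A$ and $\delta:=2A/\gamma$. We use \eqref{eq:cyl}. With $q=e^{-|t-t'|}$ and
$\rho=|q\omega-\omega'|$, we have $\rho^2=(1-q)^2+q|\omega-\omega'|^2$, and hence
\[
\tfrac12\min\{d,1\}\le\rho\le2d .
\]
If $d>\delta$, then $\rho\ge A/\gamma$, and $K\ge0$ by Lemma \ref{lem:point}.

If $d\le\delta$, then $1\le q^{-\gamma}\le e^{2A}$, $q^{-\gamma}-1\ge\gamma|t-t'|$ and
$1-q^2\ge|t-t'|/2$. Moreover, $\int\eta^{-1}dm\le\gamma/\log\gamma$. Thus \eqref{eq:Ka} gives
\[
q^{\nu+\gamma/2}K(q\omega,\omega')\ge\gamma\,d^{-2\nu}
\Big(c\,\frac{|t-t'|^2}{d^2}-\frac{C}{\log\gamma}\Big).
\]
Since $h\ge0$, Lemma \ref{lem:cone} yields
$Q_m(h)\ge\frac\gamma2\big(c\theta-C/\log\gamma\big)\cI$.
This is nonnegative when $\gamma\ge\gamma_1(N,s)$.
\end{proof}

\begin{proof}[Proof of Theorem {\rm\ref{thm:1}}]
Take $\gamma=\gamma_1$ and $m$ as in Proposition \ref{prop:large}, and let
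$\ell\ge\ell^*:=\gamma_1-N+1$. For (i), by (K1) we may assume $p\ge p_S(N,\ell)$, and then
$\gamma<N+\ell\le\nu(p+1)$. By Remark \ref{rem:growth}, condition \eqref{eq:growth} holds in both
(i) and (ii). Propositions \ref{prop:poh} and \ref{prop:large} give
$\liminf_{R\to\infty}T(R)\le0$. By \eqref{eq:T}, $T$ is nonnegative and nondecreasing, so
$F(u)\equiv0$. If $g\not\equiv0$, then $u=Ig>0$ everywhere and $f(u)>0$ somewhere, so
$F(u)\not\equiv0$. Therefore $g\equiv0$.
\end{proof}

\section{Proof of Theorems \ref{thm:2} and \ref{thm:3}, and Corollary \ref{cor:1}}\label{sec:4}

\subsection{A sharp lower bound}

In this section $m=0$ and
\[
\gamma=\gamma_*+\e,\qquad \gamma_*:=N+\ell_*=\frac{2\nu}{1-2s}=\nu(p_*+1),\qquad 0\le\e\le1 .
\]
Note that $\gamma_*>N\ge2$. For admissible $h$ and $\beta\in\{1,2\}$ define
\begin{align*}
\cS(h)&:=\iint_{|x|<|y|}\Big[|x|^{-\gamma}\big(G-|y|^{-2\nu}\big)+|y|^{-\gamma}G\Big]h(x)h(y)\,dx\,dy,\\
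\cR_\beta(h)&:=\iint_{|x|<|y|}|x|^{\beta-\gamma}|y|^{-\beta-2\nu}h(x)h(y)\,dx\,dy .
\end{align*}
These kernels obey the bound in \eqref{eq:kbound}, so the integrals converge absolutely.

\begin{proposition}\label{prop:sharp}
There exist $\e_0,c_1>0$, depending only on $N$ and $s$, with the following property.
Let $0\le\e\le\e_0$, let $h\ge0$ be admissible, and suppose that $h$ is radial or $s\le1/(N+2)$.
Then
\begin{equation}\label{eq:sharp}
\cB(h):=Q_0(h)-\frac{1-2s}{2}\,\e\,\cS(h)\ge c_1\cR_2(h).
\end{equation}
If $s\le1/(N+2)$, then also $\cR_1(h)\le C(N,s)\,\cR_2(h)$.
\end{proposition}

\begin{proof}
\emph{Step 1: radial functions.}
For $|y|=1$ and $0<q<1$, let $\Psi(q)$ be the mean of $G(\cdot,y)$ over $\partial B_q$.
With $(a)_n=\Gamma(a+n)/\Gamma(a)$, we have
$\Delta^n|z|^{-2\nu}=4^n(\nu)_n(1-s)_n|z|^{-2\nu-2n}$. Pizzetti's formula gives the classical
expansion
\[
\Psi(q)=\sum_{n\ge0}\psi_nq^{2n},\qquad \psi_n:=\frac{(\nu)_n(1-s)_n}{(N/2)_n\,n!}\in(0,1].
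\]
The coefficients satisfy
\[
(n+1)\psi_{n+1}-(n+1-2s)\psi_n=\frac{s(N-2+2s)}{N+2n}\,\psi_n>0 .
\]
We multiply by $q^{2n}$ and sum over $n$. With $c_1:=s(N-2+2s)/N$, this gives
\[
q\Psi'(q)\ge\frac{2q^2}{1-q^2}\big[(1-2s)\Psi(q)+c_1\big].
\]
By \eqref{eq:D}, the mean of $k(\cdot,y)$ over $\partial B_q$ is
$(q^{-\gamma}-1)q\Psi'-2\nu\Psi$. By \eqref{eq:bern} and $\gamma\ge2$,
\[
\frac{2q^2(q^{-\gamma}-1)}{1-q^2}\ge\max\{\gamma,\,2q^{2-\gamma}\}.
\]
Since $(1-2s)\gamma_*=2\nu$, the mean of $k$ is at least $(1-2s)\e\Psi+2c_1q^{2-\gamma}$.
Using $\Psi-1\le q^2/(1-q^2)$, we bound the mean of the kernel of $\cS$ by
\[
q^{-\gamma}(\Psi-1)+\Psi\le2\Psi+(q^{-\gamma}-1)(\Psi-1)
\le2\Psi+q^{2-\gamma}\frac{1-q^\gamma}{1-q^2}\le2\Psi+\frac\gamma2q^{2-\gamma}.
\]
Hence \eqref{eq:sharp} holds for radial $h\ge0$ as soon as $\e\gamma\le4c_1$.

\emph{Step 2: reduction to spherical harmonics.}
Let $s\le1/(N+2)$ and put
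\[
b:=\frac\gamma2-\nu=s\gamma+\frac{1-2s}{2}\,\e .
\]
For $\e=0$, the inequality $Ns\le1-2s$ gives $b=s(N-2s)/(1-2s)<1-2s^2$.
We decrease $\e_0$ so that $b\le1-2s^2$ for all $\e\le\e_0$.

By \eqref{eq:cyl}, $\cR_\beta(h)=\iint_{t<t'}e^{-(\beta-b)(t'-t)}d\mu\,d\mu$.
With $\mu_n:=\mu([n,n+1)\times\SN)$, Young's inequality gives
$\cR_1(h)\le C\sum_n\mu_n^2\le C\cR_2(h)$. This is the last assertion of the proposition.

By \eqref{eq:kbound} and \eqref{eq:cyl}, the kernel of $\cB$ on $\Sigma$ is bounded by
$Cq^{1-b}|q\omega-\omega'|^{-2\nu}$, where $q=e^{-|t-t'|}$. This function is integrable with
respect to $(t',\omega')$, so $\cB$ is a bounded quadratic form in $\tilde h\in L^2(\Sigma)$.
Its kernel depends on $\omega,\omega'$ only through $\omega\cdot\omega'$. By the Funk--Hecke
formula, $\cB$ is diagonal with respect to a real orthonormal basis of spherical harmonics.
The component of degree zero is the spherical mean $\bar h\ge0$, and Step 1 gives
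$\cB(\bar h)\ge c_1\cR_2(\bar h)=c_1\cR_2(h)$.
By density, it remains to prove $\cB(h)\ge0$ for $h=h_0(r)Y(\omega)$. Here
$h_0\in C_c^\infty(0,\infty)$ is real and $Y$ is a real spherical harmonic of degree $j\ge1$.

\emph{Step 3: degrees $j\ge1$.}
For such $h$, the proof of \eqref{eq:sym} and the fact that $h$ has zero spherical means give
\[
\cB(h)=\int_{\RN}|x|^{-\gamma}h\,\Big(x\cdot\nabla Ih-\frac{1-2s}{2}\,\e\,Ih\Big)dx .
\]
By the Funk--Hecke formula,
$Ih(r\omega)=Y(\omega)\int_0^\infty G_j(r/r')\,r'^{\,2s-1}h_0(r')\,dr'$.
The function $G_j$ is locally integrable, and $G_j(q)$ is $O(q^j)$ as $q\to0$ and
$O(q^{-2\nu-j})$ as $q\to\infty$. Its Mellin transform is
\[
\Lambda_j(z):=\int_0^\infty G_j(q)q^{-z-1}dq
=\frac{1}{4^sc_{N,s}}\,
\frac{\Gamma(\frac{j-z}{2})\,\Gamma(\frac{j+z}{2}+\nu)}
{\Gamma(\frac{j-z}{2}+s)\,\Gamma(\frac{j+z}{2}+\nu+s)},\qquad -2\nu-j<\operatorname{Re}z<j .
\]
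On the line $\operatorname{Re}z=-\nu$, this is the formula of DelaTorre and Gonz\'alez \cite{DG}
for the symbol of $(-\Delta)^s$ on the cylinder. It extends to the strip by analyticity.

Since $0<b<1\le j$ and $\tilde h=r^{2s-b}h$, Plancherel's theorem in $t=\log r$ gives
\[
\cB(h)=C\int_\R\operatorname{Re}\Big[\Big(b-\frac{1-2s}{2}\,\e+2i\tau\Big)
\Lambda_j(b+2i\tau)\Big]\,|\hat h_0(2\tau)|^2\,d\tau,
\]
where $C>0$ and $\hat h_0$ is the Fourier transform of $t\mapsto e^{(2s-b)t}h_0(e^t)$.
Put $L:=\gamma/2=b+\nu\ge1$ and $a:=(j-b)/2\ge s^2$. The expression in brackets is a positive
multiple of
\[
(sL+i\tau)\,\frac{\Gamma(a-i\tau)\,\Gamma(a+L+i\tau)}{\Gamma(a+s-i\tau)\,\Gamma(a+L+s+i\tau)},
\]
whose real part is nonnegative by Lemma \ref{lem:gamma}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:2}}

\begin{proof}[Proof of Theorem {\rm\ref{thm:2}}]
Let $\ell\ge\ell_*$ and $\gamma=\gamma_*\le N+\ell$. Then $p_*\le p_S(N,\ell)$.
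In (i), the case $p\le p_*$ is therefore covered by (K1), except for the single pair
$(\ell,p)=(\ell_*,p_*)$, which is covered by (K3). In all other cases of (i), and in (ii),
condition \eqref{eq:growth} holds by Remark \ref{rem:growth}. We have $T(R)\ge0$ by \eqref{eq:T}.
Propositions \ref{prop:poh} and \ref{prop:sharp}, with $\e=0$, give
$\liminf_{R\to\infty}\cR_2(g_R)\le0$. Since $\cR_2(g_R)$ is nondecreasing in $R$ and has a positive
kernel, $g\equiv0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:3} and Corollary \ref{cor:1}}

When $\ell<\ell_*$ we have to take $\gamma>N+\ell$, and $T(R)$ may be negative.
We control it by the terms $\cS$ and $\cR_2$ in \eqref{eq:sharp}.

\begin{proof}[Proof of Theorem {\rm\ref{thm:3}}]
By Theorem \ref{thm:2} we may assume $\ell<\ell_*$. In this proof, $C$ depends only on $N$, $s$ and
$\bar p$. Since $\bar p>p_*$, we can fix $\kappa_1$ with
\[
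\frac{1}{\bar p+1}<\kappa_1<\frac{1-2s}{2}.
\]
Let $0<\delta\le\min\{s,\e_0\}$ satisfy $\gamma_*+\delta<\nu(\bar p+1)$. It will be chosen small at
the end. Set
\[
\bar\ell:=\ell_*-\Big(1-\frac{2\kappa_1}{1-2s}\Big)\delta>0 .
\]
Suppose that $\bar\ell\le\ell<\ell_*$, $p\ge\bar p$, and $u$ is a positive solution.
We take $\gamma:=N+\ell+\delta$. Then $\e=\gamma-\gamma_*$ satisfies
\begin{equation}\label{eq:eps}
\kappa_1\delta\le\frac{1-2s}{2}\,\e,\qquad \e\le\delta,
\end{equation}
and \eqref{eq:growth} holds.

The function $f^{1/\bar p}$ is convex, because $f(\tau)=c_{N,s}\tau^p$. For $0\le\tau_0\le\tau_1$
and $0\le\sigma\le1$, it follows that
\[
f(\tau_0+\sigma(\tau_1-\tau_0))
\le\big(\sigma f(\tau_1)^{1/\bar p}+f(\tau_0)^{1/\bar p}\big)^{\bar p}
\le\kappa_1(\bar p+1)\sigma^{\bar p}f(\tau_1)+Cf(\tau_0).
\]
Integrating in $\sigma$, we get
\begin{equation}\label{eq:conv}
F(\tau_1)-F(\tau_0)\le\big(\kappa_1f(\tau_1)+Cf(\tau_0)\big)(\tau_1-\tau_0).
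\end{equation}

Let $\bar G(x,y)$ be the mean of $G(\cdot,y)$ over $\partial B_{|x|}$. We define $\beta$, $v$ and
$\Xi$ as follows:
\begin{align*}
&\text{(R):}&&\beta:=2,&&v(r):=\int_{|y|>r}|y|^{-2\nu}g\,dy,
&&\Xi:=\bar G-|y|^{-2\nu}\mathbf 1_{\{|y|>|x|\}};\\
&\text{(S):}&&\beta:=1,&&v(r):=\int_{|y|>r}(|y|+r)^{-2\nu}g\,dy,
&&\Xi:=G-(|y|+|x|)^{-2\nu}\mathbf 1_{\{|y|>|x|\}}.
\end{align*}
In both cases $v(r)\le u$ in $\overline{B_r}$ and $u(x)-v(|x|)=\int\Xi(x,y)g(y)\,dy$.
Moreover $\Xi\ge0$, and
\begin{equation}\label{eq:Xi}
\Xi(x,y)\le C|x|^\beta|y|^{-\beta-2\nu}\qquad\text{if }|y|\ge2|x| .
\end{equation}
In case (R) we used $1\le\Psi(q)\le(1-q^2)^{-1}$.
Write $\cR:=\cR_2(g_R)$. By Proposition \ref{prop:sharp}, $\cR_\beta(g_R)\le C\cR$ in both cases.

Since $F_0\ge F(v(|x|))$ and $F(u(x))\ge F(v(|x|))$, the definition of $T$ and \eqref{eq:conv} give
\begin{equation}\label{eq:Tlow}
T(R)\ge-\delta\int_{B_R}|x|^{\ell-\gamma}\big(F(u)-F(v(|x|))\big)dx
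\ge-\delta\big(\kappa_1A_1+CA_2+CA_3\big),
\end{equation}
where
\begin{gather*}
A_1:=\iint_{B_R\times B_R}|x|^{-\gamma}\,\Xi\,d\pi\ge0,\qquad
A_2:=\iint_{B_R\times B_R}|x|^{\ell-\gamma}f(v(|x|))\,\Xi\,g(y)\,dx\,dy,\\
A_3:=\iint_{|x|<R<|y|}|x|^{-\gamma}\,\Xi\,d\pi .
\end{gather*}

We estimate these three terms. In case (R), $A_1=\cS(g_R)$. In case (S),
\[
A_1-\cS(g_R)=\iint_{|x|<|y|<R}|x|^{-\gamma}\big(|y|^{-2\nu}-(|x|+|y|)^{-2\nu}\big)d\pi
\le2\nu\cR_1(g_R).
\]
So $\cS(g_R)\ge A_1-C\cR$ in both cases. By \eqref{eq:sharp} and \eqref{eq:eps},
\begin{equation}\label{eq:Qlow}
Q_0(g_R)\ge\kappa_1\delta A_1+(c_1-C\delta)\cR .
\end{equation}

Since $v(r)\le u$ in $B_r$, we have $r^\ell f(v(r))\le Cr^{-N}\int_{B_r}g\,dz$. Therefore
\[
A_2\le C\iint_{B_R\times B_R}
\Big(\int_{|x|>|z|}|x|^{-N-\gamma}\,\Xi(x,y)\,dx\Big)g(z)g(y)\,dz\,dy .
\]
For $r\ge|y|/2$, the integral of $|x|^{-N-\gamma}\Xi$ over $\{|x|>r\}$ is at most that of
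$|x|^{-N-\gamma}G$, which is at most $Cr^{-\gamma-2\nu}$. For $|x|<|y|/2$ we use \eqref{eq:Xi} and
$\gamma\ge\gamma_*>2\ge\beta$. The inner integral is thus bounded by
\[
C\min\{|y|,|z|\}^{\beta-\gamma}\max\{|y|,|z|\}^{-\beta-2\nu}.
\]
Hence $A_2\le C\cR_\beta(g_R)\le C\cR$.

Finally, we split $A_3$ at $|x|=R/2$. By \eqref{eq:Xi} and \eqref{eq:far},
$A_3\le CR^{-\gamma}Z(R)+o(1)$ as $R\to\infty$.

Adding \eqref{eq:Tlow} and \eqref{eq:Qlow}, we obtain
\[
Q_0(g_R)+T(R)+CR^{-\gamma}Z(R)\ge(c_1-C\delta)\cR_2(g_R)-o(1).
\]
Choose $\delta$ so small that $C\delta\le c_1/2$. Since $g\not\equiv0$, the right-hand side has a
positive lower limit as $R\to\infty$. This contradicts Proposition \ref{prop:poh}.
\end{proof}

\begin{proof}[Proof of Corollary {\rm\ref{cor:1}}]
If $0<\ell<\ell_*$, then $p_S(N,\ell)<p_*$, and $\min\cP(\ell)=p_S(N,\ell)$ by (K1) and (K2).
Assertion (i) now follows from Theorem \ref{thm:2}, and (ii) from Theorem \ref{thm:3}.
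Assertion (iii) follows from (K4) and Theorem \ref{thm:2}.
\end{proof}

\appendix

\section{Appendix A}\label{app:A}

\begin{proof}[Proof of Lemma {\rm\ref{lem:rep}}]
Put $g:=|x|^\ell f(u)\in L^\infty_{\rm loc}(\RN)$ and $w_R:=c_{N,s}I(g\mathbf 1_{B_R})$.
Let $v$ be a mollification of $u-w_R$. Then $v$ is smooth, $(-\Delta)^sv\ge0$ and
$\liminf_{|x|\to\infty}v\ge0$. At a negative global minimum of $v$, the singular integral formula
would give $(-\Delta)^sv<0$. Hence $v\ge0$, and so $u\ge w_R$.

Letting $R\to\infty$, we find that $w:=c_{N,s}Ig\le u$ and that $u-w\ge0$ is $s$-harmonic in $\RN$
in the sense of distributions. Entire $s$-harmonic functions in $L^1(\RN,(1+|x|)^{-N-2s}dx)$ are
affine \cite{Fall}, so $u-w$ is a constant $a\ge0$. If $f(a)>0$, then $g\ge f(a)|x|^\ell$ and
$w\equiv\infty$, which is impossible.

For $\zeta\in C_c^\infty(\RN)$, the function $I((1-\zeta)g)$ is smooth in the interior of
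$\{\zeta=1\}$. On compactly supported functions, $I$ maps $L^\infty$ into $C^\alpha_{\rm loc}$ for
$\alpha<2s$. It maps $C^\alpha$ into $C^{\alpha+2s}_{\rm loc}$ when neither exponent is an integer
\cite[Propositions 2.8 and 2.9]{Si}. The first fact gives $u\in C^\alpha_{\rm loc}(\RN)$.
Since $f\in C^1$, repeated use of the second gives $u\in C^1(\RN\setminus\{0\})$.
If $f(u)=u^p$ and $u\not\equiv0$, then $a=0$ and $u=w>0$. Then $f$ is smooth on the range of $u$,
and the iteration continues to all orders.
\end{proof}

\section{Appendix B}\label{app:B}

\begin{lemma}\label{lem:gamma}
Let $0<s<1$, $a\ge s^2$, $L\ge1$ and $\tau\in\R$. Then
\[
\operatorname{Re}\Big[(sL+i\tau)\,
\frac{\Gamma(a-i\tau)\,\Gamma(a+L+i\tau)}{\Gamma(a+s-i\tau)\,\Gamma(a+L+s+i\tau)}\Big]\ge0 .
\]
\end{lemma}

\begin{proof}
By conjugation and continuity we may assume $\tau>0$. For $\xi>0$ put
\[
e(\xi):=\frac{\tau}{\xi^2+\tau^2},\qquad
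H(\xi):=\operatorname{Im}\frac{\Gamma'}{\Gamma}(\xi+i\tau)=\sum_{n\ge0}e(\xi+n).
\]
Both functions are decreasing. An argument of the quotient of gamma functions is
\[
\Theta:=\int_0^s\big[H(a+\sigma)-H(a+\sigma+L)\big]d\sigma
=\int_0^s\Big[e(a+\sigma)-\int_1^LH'(a+\sigma+r)\,dr\Big]d\sigma\ge0 .
\]
Since $\arg(sL+i\tau)=\pi/2-\arctan(sL/\tau)$, it suffices to prove $\Theta\le\arctan(sL/\tau)$.

For $\xi\ge1$,
\[
-e'(\xi)=\frac{2\xi\tau}{(\xi^2+\tau^2)^2}
\le\frac{2\xi\tau}{(\xi^2+\tau^2)^2-\xi^2}
=\frac{\tau}{\xi(\xi-1)+\tau^2}-\frac{\tau}{(\xi+1)\xi+\tau^2}.
\]
Summing over $\xi,\xi+1,\dots$, we get $-H'(\xi)\le\tau/(\xi(\xi-1)+\tau^2)$.
If $r\ge1$ and $\xi\ge r+s^2$, then $\xi(\xi-1)\ge r(r-1+s^2)\ge s^2r^2$, and so
$-H'(\xi)\le e(sr)$. Therefore
\[
\Theta\le\int_0^se(\sigma)\,d\sigma+s\int_1^Le(sr)\,dr=\int_0^{sL}e(\sigma)\,d\sigma
=\arctan\frac{sL}{\tau}.\qedhere
\]
\end{proof}

\end{document}
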